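\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\BMod}{\mathsf{BMod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ed}{\mathrm{ed}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
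\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof that Algebras in Spans are 2-Segal Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By theorems of Stern and G\"odicke, algebras in an $\infty$-category of spans are the same as $2$-Segal objects, their morphisms are the $2$-Segal spans, and bimodules have a parallel description. We give a short proof of these equivalences of $\infty$-categories which treats algebras and modules, and objects and morphisms, at the same time. The combinatorial localization argument of the earlier proofs is replaced by two explicit adjunctions. The remaining conditions are read off from one diagram of four pullback squares.
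\end{abstract}

\tableofcontents

\section{Introduction}

A simplicial object $X_\bullet$ is $2$-Segal if each diagonal of the $(n+1)$-gon exhibits $X_n$ as a fiber product. Dyckerhoff and Kapranov \cite{DK} and G\'alvez-Carrillo, Kock and Tonks \cite{GKT} discovered that this condition makes the span
\[
X_1\times X_1 \longleftarrow X_2 \longrightarrow X_1
\]
coherently associative, and that it accounts in this way for Hall algebras and incidence coalgebras. Penney \cite{Penney} showed that it is equivalent to the associativity of a lax algebra attached to $X_\bullet$. Stern \cite{Stern} proved that every algebra in spans comes from a $2$-Segal object, and G\"odicke extended this to morphisms:

\begin{theorem}[{\cite[Thm.~1.1]{God}}]\label{thm:alg}
For every $\infty$-category $\cC$ with finite limits there is an equivalence
\[
\mathrm{2Seg}^{\leftrightarrow}_{\Delta}(\cC)\simeq \Alg(\Span(\cC)).
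\]
Here $\Span(\cC)$ carries the monoidal structure induced by products in $\cC$, and the left side is the subcategory of $\Span(\Fun(\Delta^{\op},\cC))$ formed by the $2$-Segal objects and the $2$-Segal spans.
\end{theorem}

\noindent A span is $2$-Segal if its backward leg is active equifibered (CULF) and its forward leg is relative Segal (IKEO). Colored versions of the $2$-Segal condition were studied for modules by Walde \cite{WaldeHall} and Young \cite{Young}, and for bimodules by Carlier \cite{Carlier}. The corresponding classification is:

\begin{theorem}[{\cite[Thm.~1.2]{God}}]\label{thm:bimod}
For $\cC$ as above there is an equivalence
\[
\mathrm{Bi2Seg}^{\leftrightarrow}_{\Delta}(\cC)\simeq \BMod(\Span(\cC)),
\]
whose left side is the subcategory of $\Span(\Fun(\Delta_{/[1]}^{\op},\cC))$ formed by the birelative $2$-Segal objects and the birelative $2$-Segal spans.
\end{theorem}

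\noindent The purpose of this paper is to give a simpler proof of both theorems. Theorem~\ref{thm:alg} has recently been applied to quasisymmetric functions \cite{HKS}, and constructions of lax $E_n$-algebras in higher spans are announced in \cite{GHS}. The only earlier proof known to us, however, is that of \cite{God}, which builds on \cite{Stern}.

That proof unwinds an algebra into a diagram in $\cC$, indexed by maps $M\to N$ in $\Delta$ with a marked subinterval of $M$. It then localizes the indexing category to a category of tuples of simplices. This step uses a criterion of Walde \cite{WaldeOp} and requires the construction of initial objects in the fibers and in a family of comma categories \cite[App.~A.2]{God}. Simplicial objects are recovered from tuples by Kan extension, and a second argument deals with morphisms. We keep the plan of unwinding and localizing, and make three changes.
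\begin{enumerate}
\item[(1)] We mark a single edge of $M$. The diagrams then satisfy no product conditions, and the localization is $\Delta^{\op}$ itself. Tuples and Kan extensions are not needed.
\item[(2)] We localize for one $N$ at a time. For fixed $N$, the functor recording the interval $[a,b]\subset N$ spanned by the marked edge has a fully faithful right adjoint,
\[
[a,b]\longmapsto \bigl(N_{\le a}\star N_{\ge b}\to N\bigr).
\]
This formula replaces the cofinality argument. It is not natural in $N$, but it does not have to be.
\item[(3)] We describe all simplices of the $\infty$-category of algebras at once. They are cut out by one family of pullback squares. Each square divides into four, which express composition of spans, the two conditions on the legs, and the $2$-Segal condition.
\end{enumerate}
No result of \cite{Stern} or \cite{God} is used. From the literature we take the construction of the monoidal $\infty$-category of spans, recalled in Subsection~\ref{subsec:prelim}, and basic facts about $\infty$-categories and their fibrations. The proof applies to $\Delta_{/K}$ for any simplicial set $K$, so we give it in that generality.

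Several ingredients have predecessors. Our functor $\cL$ is the restriction of the localization functor of \cite{Stern,God} to intervals of length one. The fiberwise statement in (2) is closely related to the identification of bimodules for a coproduct with cospans by Haugseng, Melani and Safronov \cite{HMS}, and the passage from intervals to $\Delta^{\op}$ appears in \cite{HauSpans}. Divisions into four kinds of squares occur in \cite[Sect.~2]{HHLN} and \cite[Sect.~5]{God}. The elementary facts of Section~\ref{sec:segal} are known for $\Delta$ from \cite{GKT,FGKPW}; we prove them for $\Delta_{/K}$.

\subsection{Outline}

Section~\ref{sec:segal} contains the definitions and restates them in terms of active maps. In Section~\ref{sec:alg} we recall the monoidal structure on spans and prove the localization statement. In Section~\ref{sec:mor} we deduce the two theorems and their analogs for left and right modules. Appendix~\ref{sec:app} records two standard facts about localizations, with proofs.

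\section{2-Segal Conditions over a Simplicial Set}\label{sec:segal}

We fix an $\infty$-category $\cC$ with finite limits and a simplicial set $K$, and write $\cI=\Delta_{/K}$ for the category of simplices of $K$. Algebras correspond to $K=\Delta^0$, where $\cI=\Delta$, and bimodules to $K=\Delta^1$, where $\cI=\Delta_{/[1]}$. In this section we bring the $2$-Segal conditions into the form in which they will arise from algebras.

\begin{notation}
Every finite nonempty linearly ordered set is identified with the object of $\Delta$ isomorphic to it. A map is \emph{active} if it preserves the minimum and the maximum, and \emph{inert} if it is the inclusion of an interval. Intervals are nonempty. An \emph{edge} of $M$ is a subset $e=\{x,x+1\}$ of two consecutive elements, and $\prod_{e\subset M}$ denotes a product over the edges of $M$. For $\phi\colon M\to N$ we put
\[
\phi[e]=[\phi(x),\phi(x+1)]\subset N .
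\]
The join $P\star Q$ is the disjoint union, ordered with $P$ before $Q$. For $a\le b$ in $N$ let
\[
N_{a,b}=N_{\le a}\star N_{\ge b},\qquad e_{a,b}=\{a\}\star\{b\}\subset N_{a,b}.
\]
The evident map $\nu_{a,b}\colon N_{a,b}\to N$ is active, and $\nu_{a,b}[e_{a,b}]=[a,b]$. If $a=b$, it identifies the two copies of $a$.

We denote an object of $\cI$ by its underlying ordered set $N$. An ordered set with a map to $N$ is regarded as an object of $\cI$ by composition. A morphism of $\cI$ is active or inert if its image in $\Delta$ is.
\end{notation}

\subsection{2-Segal Objects}

\begin{definition}\label{def:segal}
A functor $X\colon\cI^{\op}\to\cC$ is \emph{$2$-Segal} if, for all $N\in\cI$ and $a<b$ in $N$, the square
\begin{equation}\label{eq:segal}
\begin{tikzcd}
X_N \arrow[r]\arrow[d] & X_{[a,b]}\arrow[d]\\
X_{N_{a,b}}\arrow[r] & X_{e_{a,b}}
\end{tikzcd}
\end{equation}
is a pullback.
\end{definition}

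The condition is automatic when $N$ has at most three elements, since two parallel maps are then identities. For $K=\Delta^0$ and $K=\Delta^1$ we therefore obtain the $2$-Segal and the birelative $2$-Segal objects of \cite{God}.

We also need the squares with $a=b$, which express unitality. They are supplied by the retract argument of Feller, Garner, Kock, Proulx and Weber \cite{FGKPW}. Call a natural transformation \emph{Cartesian on} a morphism if its naturality square at that morphism is a pullback.

\begin{lemma}\label{lem:retract}
If a map of simplicial objects is Cartesian on the active map $d\colon[1]\to[2]$, then it is Cartesian on $[1]\to[0]$.
\end{lemma}

\begin{proof}
Let $s\colon[2]\to[1]$ have the values $0,0,1$. Since $sd=\id$, the map is Cartesian on $s$ by the pasting law. The arrow $[1]\to[0]$ is a retract of $s$, via the inclusions $\{0,1\}\subset[2]$ and $\{0\}\subset[1]$ and their unique retractions. Finally, a retract of a pullback square is a pullback square.
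\end{proof}

\begin{prop}[{cf.\ \cite[Sect.~6]{GKT}}]\label{prop:active}
A functor $X\colon\cI^{\op}\to\cC$ is $2$-Segal if and only if, for every active map $\gamma\colon M\to N$ in $\cI$, the following square is a pullback:
\begin{equation}\label{eq:active}
\begin{tikzcd}
X_N \arrow[r]\arrow[d] & \prod_{e\subset M}X_{\gamma[e]}\arrow[d]\\
X_M\arrow[r] & \prod_{e\subset M}X_{e}.
\end{tikzcd}
\end{equation}
\end{prop}

\begin{proof}
If $\gamma=\nu_{a,b}$, then all factors of the right vertical map are identities, except the one indexed by $e_{a,b}$. Deleting identity factors does not affect whether the square is a pullback, and it turns \eqref{eq:active} into \eqref{eq:segal}. Hence the condition is sufficient.

Now let $X$ be $2$-Segal. For $a\in N$ consider the map of simplicial objects
\[
X_{N_{<a}\star T\star N_{>a}}\longrightarrow X_T\qquad(T\in\Delta),
\]
where $T$ maps to $N$ with constant value $a$. Its naturality square at $d$ is one of the squares in Definition~\ref{def:segal}. By Lemma~\ref{lem:retract}, the square \eqref{eq:segal} is thus a pullback also for $a=b$.

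Let $\gamma$ be active and let $e_1,\dots,e_m$ be the edges of $M$, in order. If $m=0$, then $\gamma$ is an identity. Otherwise let $M_t$ be obtained by gluing $\gamma[e_1],\dots,\gamma[e_t],e_{t+1},\dots,e_m$ end to end. Then $\gamma$ factors as $M=M_0\to\dots\to M_m=N$, and \eqref{eq:active} is the vertical composite of the squares
\[
\begin{tikzcd}
X_{M_t}\arrow[r]\arrow[d] & \prod_{u\le t}X_{\gamma[e_u]}\times\prod_{u>t}X_{e_u}\arrow[d]\\
X_{M_{t-1}}\arrow[r] & \prod_{u<t}X_{\gamma[e_u]}\times\prod_{u\ge t}X_{e_u}.
\end{tikzcd}
\]
After deleting identity factors, this is \eqref{eq:segal} for the interval $\gamma[e_t]\subset M_t$. So it is a pullback.
\end{proof}

\subsection{2-Segal Spans}

\begin{definition}[\cite{GKT,God}]\label{def:span}
A morphism $f\colon Y\to Z$ in $\Fun(\cI^{\op},\cC)$ is \emph{active equifibered} if it is Cartesian on the active map $[1]\to N$ for every $N\in\cI$. It is \emph{relative Segal} if
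\begin{equation}\label{eq:relsegal}
\begin{tikzcd}
Y_N \arrow[r]\arrow[d] & \prod_{e\subset N}Y_{e}\arrow[d]\\
Z_N\arrow[r] & \prod_{e\subset N}Z_{e}
\end{tikzcd}
\end{equation}
is a pullback for every $N\in\cI$. A \emph{$2$-Segal span} from $X$ to $Z$ is a span $X\leftarrow Y\to Z$ of $2$-Segal objects in which $Y\to X$ is active equifibered and $Y\to Z$ is relative Segal.
\end{definition}

\begin{remark}
For $N=[0]$ the first condition concerns the degeneracy $[1]\to[0]$. By Lemma~\ref{lem:retract} it follows from the case $N=[2]$, so it does not matter whether one imposes it. The second condition says for $N=[0]$ that $Y_N\to Z_N$ is an equivalence.
\end{remark}

\begin{lemma}\label{lem:legs}
Let $f\colon Y\to Z$ be a morphism in $\Fun(\cI^{\op},\cC)$.
\begin{enumerate}
\item[(1)] If $f$ is active equifibered, then it is Cartesian on every active map. If in addition $Z$ is $2$-Segal, then so is $Y$.
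\item[(2)] If $f$ is relative Segal and $\gamma\colon M\to N$ is active, then the following square is a pullback:
\[
\begin{tikzcd}
Y_N \arrow[r]\arrow[d] & \prod_{e\subset M}Y_{\gamma[e]}\arrow[d]\\
Z_N\arrow[r] & \prod_{e\subset M}Z_{\gamma[e]}.
\end{tikzcd}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the first claim, apply the pasting law to the active maps $[1]\to M\to N$. For the second, note that the vertical maps of \eqref{eq:segal} are induced by active maps. In the cube mapping this square for $Y$ to the one for $Z$, the two faces which are naturality squares at these maps are therefore pullbacks, as is the face given by $Z$. By the pasting law, so is the face given by $Y$.

(2) Every edge of $N$ lies in exactly one $\gamma[e]$. So if we paste the square with the product of the squares \eqref{eq:relsegal} for the intervals $\gamma[e]$, we obtain \eqref{eq:relsegal} for $N$. The pasting law gives the claim.
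\end{proof}

\section{Algebras in Span Categories}\label{sec:alg}

An algebra in spans assigns to each map $\phi\colon M\to N$ a family of spans, one for each edge $e$ of $M$. The tips of these spans form a diagram in $\cC$, indexed by a category $\cE$ of pairs $(\phi,e)$. For the algebra of a simplicial object $X$, the tip at $(\phi,e)$ should be $X_{\phi[e]}$. In this section we define $\cE$ and determine which diagrams have this form.

\subsection{Preliminaries}\label{subsec:prelim}

For a category $A$, the twisted arrow category $\Tw(A)$ has the arrows of $A$ as objects. A morphism $(\alpha,\beta)\colon\phi\to\phi'$ is a factorization $\phi=\beta\phi'\alpha$. We regard $\Tw(A)$ as a category over $A$ by taking sources. Both $\Tw([r])$ and $\Tw([r]^{\op})$ are the poset of intervals $[i,j]\subset[r]$ under reverse inclusion. We write $X^{ij}$ for the value at $[i,j]$ of a functor $X$ on this poset.

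Let $\cD$ be an $\infty$-category with pullbacks. The $\infty$-category $\Span(\cD)$ of \cite{Barwick,DK} is characterized by the fact that $\Map([r],\Span(\cD))$ is, naturally in $[r]$, the space of functors $X\colon\Tw([r])\to\cD$ with
\begin{equation}\label{eq:span}
X^{ik}\xrightarrow{\ \simeq\ }X^{ij}\times_{X^{jj}}X^{jk}\qquad\text{for all } i\le j\le k .
\end{equation}
By the pasting law, this is equivalent to requiring that all rectangles in $\Tw([r])$ go to pullbacks.

\begin{construction}[Fiberwise spans]\label{con:span}
Let $\cD\to B$ be a Cartesian fibration over a category. Assume that its fibers have pullbacks and that its transport functors $\phi^*$ preserve them. The cocartesian fibration $\Span(\cD/B)\to B^{\op}$ classified by $b\mapsto\Span(\cD_b)$ has the following standard description.
\begin{enumerate}
\item[(S1)] Naturally in a category $A$ over $B$, the space of functors $A^{\op}\to\Span(\cD/B)$ over $B^{\op}$ is the space of functors $G\colon\Tw(A)\to\cD$ over $B$ such that, for all $x\xrightarrow{\phi}y\xrightarrow{\psi}z$ in $A$, the square
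\[
\begin{tikzcd}
G(\psi\phi)\arrow[r]\arrow[d] & \phi^*G(\psi)\arrow[d]\\
G(\phi)\arrow[r] & \phi^*G(\id_y)
\end{tikzcd}
\]
is a pullback in its fiber.
\item[(S2)] An arrow $\phi\colon x\to y$ is sent to a cocartesian morphism if and only if both maps $G(\id_x)\leftarrow G(\phi)\to\phi^*G(\id_y)$ are equivalences.
\end{enumerate}
Indeed, $\Span(\cD/B)$ is the $\infty$-category of spans in $\cD$ whose forward leg is fiberwise, and such a span is cocartesian when its backward leg is Cartesian and its forward leg is invertible \cite[Thm.~B and Sect.~3]{HHLN}. Statement (S1) is then the adjunction between $\Tw$ and $\Span$ \cite[Thm.~A]{HHLN}. In the quasi-categorical model of \cite[Sect.~10.2]{DK}, which presents the opposite fibration, the description (S1) serves as the definition.
\end{construction}

\begin{construction}[The Cartesian monoidal structure]\label{con:cart}
Let $\Delta^{\ed}$ be the category of pairs $(M,e)$, where $M\in\Delta$ and $e$ is an edge of $M$. A morphism $(M,e)\to(M',e')$ is a map $\alpha\colon M\to M'$ with $e'\subset\alpha[e]$. Define a simplicial set $\cC^\times$ over $\Delta$ by
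\[
\Hom_{\Delta}(S,\cC^\times)=\Hom(S\times_\Delta\Delta^{\ed},\cC).
\]
This is Lurie's construction $(\cC^{\op})^{\amalg}\to\mathrm{Fin}_*$, restricted along the functor $\Delta^{\op}\to\mathrm{Fin}_*$ which takes the pointed set of edges, and then dualized \cite[Constr.~2.4.3.1, Rem.~2.4.3.4]{HA}. Thus $\cC^\times\to\Delta$ is the Cartesian fibration encoding the product of $\cC$. Its fiber over $M$ is $\prod_{e\subset M}\cC$, and its transport functors are given by
\[
(\alpha^*c)_e=\prod_{e'\subset\alpha[e]}c_{e'} .
\]
The monoidal $\infty$-category of spans is $\Span(\cC)^\otimes=\Span(\cC^\times/\Delta)\to\Delta^{\op}$.
\end{construction}

\begin{remark}
The model of $\cC^\times$ in \cite{Stern,God} records an object for each interval of $M$, and requires it to be the product of the objects at its edges. Forgetting all intervals other than edges preserves Cartesian morphisms and is an equivalence on fibers. The two models therefore give the same monoidal $\infty$-category.
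\end{remark}

\begin{definition}\label{def:alg}
Let $\Alg_{\cI}(\Span(\cC))\subset\Fun_{\Delta^{\op}}(\cI^{\op},\Span(\cC)^\otimes)$ be the full subcategory of functors which send inert morphisms to cocartesian morphisms.
\end{definition}

For $\cI=\Delta$ this is $\Alg(\Span(\cC))$, and for $\cI=\Delta_{/[1]}$ it is $\BMod(\Span(\cC))$; see \cite{HauMorita} and \cite[Sect.~4.2]{God}.

\subsection{Localization at the Inert Morphisms}

\begin{construction}\label{con:E}
Let $\cE=\Tw(\cI)\times_\Delta\Delta^{\ed}$. An object is a pair $(\phi,e)$ of a morphism $\phi\colon M\to N$ in $\cI$ and an edge $e$ of $M$. A morphism $(\alpha,\beta)\colon(\phi,e)\to(\phi',e')$ is a commutative diagram
\[
\begin{tikzcd}
M\arrow[r,"\phi"]\arrow[d,"\alpha"'] & N\\
M'\arrow[r,"\phi'"] & N'\arrow[u,"\beta"']
\end{tikzcd}
\qquad\text{with } e'\subset\alpha[e].
\]
We call it \emph{inert} if $\alpha$ and $\beta$ are inert. Every morphism satisfies $\beta(\phi'[e'])\subset\phi[e]$, so restricting $\beta$ defines a functor
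\[
\cL\colon\cE\longrightarrow\cI^{\op},\qquad(\phi,e)\longmapsto\phi[e].
\]
For an inert morphism we have $e'=\alpha(e)$, and $\beta$ maps $\phi'[e']$ bijectively onto $\phi[e]$. Hence $\cL$ inverts the inert morphisms.
\end{construction}

\begin{example}
Let $\cI=\Delta$. The object of $\cE$ given by the active map $[1]\to[2]$ has canonical morphisms to $(\id_{[2]},\{0,1\})$, to $(\id_{[2]},\{1,2\})$ and to $(\id_{[1]},\{0,1\})$. For a simplicial object $X$, the functor $X\cL$ sends these to the legs of the multiplication $X_1\times X_1\leftarrow X_2\to X_1$. In the same way $[1]\to[0]$ gives the unit $*\leftarrow X_0\to X_1$.
\end{example}

We say that $\ell\colon\cA\to\cB$ is a \emph{localization at} a class of morphisms $W$ if, for every $\infty$-category $\cD$, the functor $\ell^*\colon\Fun(\cB,\cD)\to\Fun(\cA,\cD)$ is fully faithful and its essential image consists of the functors inverting $W$. A functor with a fully faithful right adjoint is a localization at the unit maps, and localizations of Cartesian fibrations can be checked on fibers; see Lemma~\ref{lem:loc}.

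\begin{prop}\label{prop:loc}
The functor $\cL\colon\cE\to\cI^{\op}$ is a localization at the inert morphisms.
\end{prop}

\begin{proof}
Let $\cJ$ be the category of pairs $(N,S)$ with $N\in\cI$ and $S\subset N$ an interval. A morphism $(N,S)\to(N',S')$ is a morphism $\beta\colon N'\to N$ in $\cI$ with $\beta(S')\subset S$. Then $\cL$ is the composite
\[
\cE\xrightarrow{\ \pi\ }\cJ\xrightarrow{\ \lambda\ }\cI^{\op},\qquad
\pi(\phi\colon M\to N,\,e)=(N,\phi[e]),\qquad\lambda(N,S)=S .
\]

\emph{The functor $\lambda$.} A morphism $(N,S)\to(T,T)$ is the same as a morphism $T\to S$ in $\cI$. So $T\mapsto(T,T)$ is a fully faithful right adjoint of $\lambda$, and $\lambda$ is a localization at the unit maps $(N,S)\to(S,S)$.

\emph{The functor $\pi$.} Project $\cE$ and $\cJ$ to $\cI^{\op}$ by remembering $N$. Both projections are Cartesian fibrations: the Cartesian lifts of $\beta\colon N'\to N$ are
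\[
(\id,\beta)\colon(\beta\phi,e)\to(\phi,e)\qquad\text{and}\qquad\beta\colon(N,[\beta a,\beta b])\to(N',[a,b]).
\]
The functor $\pi$ preserves them. The fiber $\cJ_N$ is the poset of intervals of $N$ under reverse inclusion. We claim that $\pi_N\colon\cE_N\to\cJ_N$ has the right adjoint
\[
\rho[a,b]=(\nu_{a,b}\colon N_{\le a}\star N_{\ge b}\to N,\ e_{a,b}).
\]
Let $\phi\colon M\to N$ and $e=\{x,x+1\}$. A morphism $(\phi,e)\to\rho[a,b]$ in $\cE_N$ is a map $M\to N_{\le a}\star N_{\ge b}$ over $N$ which sends $M_{\le x}$ into the first part and $M_{\ge x+1}$ into the second. It must agree with $\phi$ on each part. So there is at most one, and there is one exactly when $\phi(x)\le a$ and $b\le\phi(x+1)$, that is, when $\phi[e]\supset[a,b]$. This proves the claim. As $\pi_N\rho=\id$, the right adjoint is fully faithful. By Lemma~\ref{lem:loc}, the functor $\pi$ is a localization at the unit maps $(\phi,e)\to\rho(\phi[e])$ of the fibers.

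\emph{Conclusion.} We now know that $\cL^*=\pi^*\lambda^*$ is fully faithful, and that $\cL$ inverts the inert morphisms. Let $F$ be any functor on $\cE$ which inverts them. In
\[
(\phi|_e,e)\longrightarrow(\phi,e)\longrightarrow\rho(\phi[e])
\]
the first morphism and the composite are both given by the inclusion of the marked edge, so they are inert. Hence $F$ inverts the second morphism, and $F\simeq F'\pi$ for some $F'$. For $S=[a,b]$, the unit $(N,S)\to(S,S)$ is the image under $\pi$ of the inert morphism
\[
(\id,\,S\hookrightarrow N)\colon\ (e_{a,b}\to N,\ e_{a,b})\longrightarrow(e_{a,b}\to S,\ e_{a,b}).
\]
So $F'$ inverts these units and factors through $\lambda$.
\end{proof}

\section{Algebra Morphisms in Span Categories}\label{sec:mor}

We can now identify the whole $\infty$-category of algebras. Theorems~\ref{thm:alg} and~\ref{thm:bimod} are the cases $K=\Delta^0$ and $K=\Delta^1$ of the following statement.

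\begin{theorem}\label{thm:main}
Let $\cC$ have finite limits and let $\cI=\Delta_{/K}$. The $2$-Segal objects and the $2$-Segal spans form a subcategory of $\Span(\Fun(\cI^{\op},\cC))$, and restriction along $\cL$ induces an equivalence from this subcategory to $\Alg_{\cI}(\Span(\cC))$.
\end{theorem}

We compare the $r$-simplices of the two sides by means of one condition on a functor $X\colon\Tw([r])\to\Fun(\cI^{\op},\cC)$:
\begin{enumerate}
\item[$(*)$] For all $i\le j\le k$ in $[r]$ and all active $\gamma\colon M\to N$ in $\cI$, the outer square of the following diagram is a pullback.
\end{enumerate}
\begin{equation}\label{eq:grid}
\begin{tikzcd}[column sep=large,row sep=large]
X^{ik}_N\arrow[r]\arrow[d]\arrow[dr,phantom,"\mathrm{(A)}"] &
X^{ij}_N\arrow[r]\arrow[d]\arrow[dr,phantom,"\mathrm{(B)}"] &
\prod_{e\subset M}X^{ij}_{\gamma[e]}\arrow[d]\\
X^{jk}_N\arrow[r]\arrow[d]\arrow[dr,phantom,"\mathrm{(C)}"] &
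X^{jj}_N\arrow[r]\arrow[d]\arrow[dr,phantom,"\mathrm{(D)}"] &
\prod_{e\subset M}X^{jj}_{\gamma[e]}\arrow[d]\\
X^{jk}_M\arrow[r] & X^{jj}_M\arrow[r] & \prod_{e\subset M}X^{jj}_{e}
\end{tikzcd}
\end{equation}
Informally, an $r$-simplex is a chain of $r$ algebra morphisms. The object $X^{ik}_N$ is the tip of the span which multiplies elements of the $i$-th algebra, one for each edge of $N$, and maps the result to the $k$-th algebra. Condition $(*)$ says that these spans compose as they should.

\begin{lemma}\label{lem:simplices}
Naturally in $[r]$, the space $\Map([r],\Alg_{\cI}(\Span(\cC)))$ is equivalent to the space of functors $X\colon\Tw([r])\to\Fun(\cI^{\op},\cC)$ satisfying $(*)$.
\end{lemma}

\begin{proof}
Apply Constructions~\ref{con:span} and~\ref{con:cart} with $A=[r]^{\op}\times\cI$, for which $\Tw(A)\times_\Delta\Delta^{\ed}=\Tw([r])\times\cE$. They identify $\Map([r],\Alg_{\cI}(\Span(\cC)))$, naturally in $[r]$, with the space of functors $F\colon\Tw([r])\to\Fun(\cE,\cC)$ which have the following two properties.
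\begin{enumerate}
\item[(a)] For $i\le j\le k$, morphisms $P\xrightarrow{\phi}M\xrightarrow{\psi}N$ in $\cI$ and an edge $e$ of $P$, the square
\[
\begin{tikzcd}
F^{ik}(\psi\phi,e)\arrow[r]\arrow[d] & \prod_{e'\subset\phi[e]}F^{ij}(\psi,e')\arrow[d]\\
F^{jk}(\phi,e)\arrow[r] & \prod_{e'\subset\phi[e]}F^{jj}(\id_M,e')
\end{tikzcd}
\]
is a pullback. This is (S1) for $(k,P)\to(j,M)\to(i,N)$.
\item[(b)] For every $j$, every inert $\iota$ in $\cI$ and every edge $e$ of its source, the two maps
\[
F^{jj}(\id,e)\longleftarrow F^{jj}(\iota,e)\longrightarrow F^{jj}(\id,\iota(e))
\]
are equivalences. This is (S2).
\end{enumerate}

Given (a), we claim that (b) holds if and only if every $F^{ij}$ inverts the inert morphisms of $\cE$. The maps in (b) come from inert morphisms, which gives one direction. Conversely, assume (b). In (a), take $j=k$ and $\phi$ inert. The bottom map is then an equivalence, hence so is the top map, which is $F^{ij}$ applied to $(\phi,\id)\colon(\psi\phi,e)\to(\psi,\phi(e))$. Next take $i=j$ and $\psi$ inert. The right map is then an equivalence, hence so is the left map, which is $F^{jk}$ applied to $(\id,\psi)\colon(\psi\phi,e)\to(\phi,e)$. Every inert morphism is a composite of morphisms of these two kinds, so the claim follows.

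By Proposition~\ref{prop:loc}, our space is therefore the space of functors $X\colon\Tw([r])\to\Fun(\cI^{\op},\cC)$ for which $F=\cL^*X$ satisfies (a). For such an $F$, the square in (a) is the outer square of \eqref{eq:grid} for the active map $\phi[e]\to(\psi\phi)[e]$ obtained by restricting $\psi$. Every active $\gamma\colon M\to N$ occurs in this way: take $\psi=\gamma$ and let $\phi\colon[1]\to M$ be active. So (a) is equivalent to $(*)$.
\end{proof}

\begin{lemma}\label{lem:grid}
A functor $X\colon\Tw([r])\to\Fun(\cI^{\op},\cC)$ satisfies $(*)$ if and only if it satisfies \eqref{eq:span} and $X^{ii}\leftarrow X^{ij}\to X^{jj}$ is a $2$-Segal span for all $i\le j$.
\end{lemma}

\begin{proof}
Suppose that the latter conditions hold. In \eqref{eq:grid}, square (A) is a pullback by \eqref{eq:span}, square (B) by Lemma~\ref{lem:legs}(2), square (C) by Lemma~\ref{lem:legs}(1), and square (D) by Proposition~\ref{prop:active}. Hence the outer square is a pullback.

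Conversely, assume $(*)$ and specialize it in four ways.
\begin{itemize}
\item For $i=j=k$ the outer square is (D). So $X^{jj}$ is $2$-Segal by Proposition~\ref{prop:active}.
\item For $i=j$ and $M=[1]$ it is (C). So $X^{jk}\to X^{jj}$ is active equifibered, and $X^{jk}$ is $2$-Segal by Lemma~\ref{lem:legs}(1).
\item For $j=k$ and $\gamma=\id$ it is (B). So $X^{ij}\to X^{jj}$ is relative Segal.
\item For arbitrary $i\le j\le k$ and $M=[1]$ it is the composite of (A) and (C). Since (C) is a pullback, so is (A). This is \eqref{eq:span}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:simplices} and~\ref{lem:grid} give a map of simplicial spaces
\[
\Map\bigl([\bullet],\Alg_{\cI}(\Span(\cC))\bigr)\longrightarrow\Map\bigl([\bullet],\Span(\Fun(\cI^{\op},\cC))\bigr).
\]
In each degree it is an equivalence onto the components of those simplices all of whose edges, including the degenerate ones, are $2$-Segal spans. The functor $\cD\mapsto\Map([\bullet],\cD)$ from $\infty$-categories to simplicial spaces is fully faithful \cite{JT}. Our map therefore comes from a functor, and this functor exhibits $\Alg_{\cI}(\Span(\cC))$ as a subcategory whose objects are the $2$-Segal objects and whose morphisms are the $2$-Segal spans. In particular, $2$-Segal spans are closed under composition. By construction, the inverse equivalence is restriction along $\cL$.
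\end{proof}

The same proof covers one-sided modules. Regard an object of $\Delta_{/[1]}$ as a word in the colors $0$ and $1$. Let $\Delta_{\le}$ be the full subcategory on the words $0^n$ and $0^n1$ with $n\ge1$, and let $\Delta_{\ge}$ be the one on $1^n$ and $01^n$. With these categories in place of $\cI$, Definition~\ref{def:alg} gives left and right modules. Definitions~\ref{def:segal} and~\ref{def:span} give the left and right relative $2$-Segal objects and spans of \cite{God}.

\begin{cor}[{cf.\ \cite[Sect.~5]{God}}]
The conclusion of Theorem~\ref{thm:main} also holds for $\cI=\Delta_{\le}$ and $\cI=\Delta_{\ge}$.
\end{cor}

\begin{proof}
By symmetry we may take $\cI=\Delta_{\le}$. Throughout the argument, and in particular in the definition of $\cJ$, allow only intervals $[a,b]\subset N$ for which $a$ has color $0$. These include $N$ itself, all intervals with $a<b$, and all intervals $\phi[e]$. For such an interval the objects $[a,b]$, $N_{a,b}$ and $e_{a,b}$ lie in $\Delta_{\le}$. So do the objects $T$, $N_{<a}\star T\star N_{>a}$ and $M_t$ in the proof of Proposition~\ref{prop:active}. We have constructed no other objects of $\cI$. Since $\Delta_{\le}$ is full in $\Delta_{/[1]}$, all the proofs apply unchanged.
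\end{proof}

\appendix
\section{Auxiliary Facts on Localizations}\label{sec:app}

Both parts of the next lemma are well known. For a version of the second, see \cite[Prop.~2.1.4]{Hinich}.

\begin{lemma}\label{lem:loc}
Let $\ell\colon\cA\to\cB$ be a functor.
\begin{enumerate}
\item[(1)] If $\ell$ has a fully faithful right adjoint $\rho$, then it is a localization at the unit maps $x\to\rho\ell x$.
\item[(2)] Suppose that $\ell$ is a map of Cartesian fibrations over a category $B$ which preserves Cartesian morphisms. If each $\ell_b\colon\cA_b\to\cB_b$ is a localization at a class $W_b$, then $\ell$ is a localization at $\bigcup_bW_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD$ be an $\infty$-category.

(1) On functors to $\cD$ we have an adjunction $\rho^*\dashv\ell^*$ with invertible counit. So $\ell^*$ is fully faithful, and $F$ lies in its essential image exactly when the unit $F\to F\rho\ell$ is invertible.

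(2) Define $T_{\cA}\to B$ by $\Hom_B(S,T_{\cA})=\Hom(S\times_B\cA,\cD)$, and define $T_{\cB}$ likewise. The fibers of $T_{\cA}$ are the $\Fun(\cA_b,\cD)$, and its $\infty$-category of sections is $\Fun(\cA,\cD)$. By \cite[Cor.~3.2.2.12]{HTT} (numbered 3.2.2.13 in some versions), it is a cocartesian fibration, and an edge is cocartesian exactly when the corresponding functor $\Delta^1\times_B\cA\to\cD$ inverts the Cartesian morphisms. Hence $\ell^*\colon T_{\cB}\to T_{\cA}$ preserves cocartesian edges.

In a cocartesian fibration, the space of maps $x\to y$ over an arrow $f$ is the space of maps $f_!x\to y$ in the fiber. As $\ell^*$ is fully faithful on fibers, it is therefore fully faithful. Its essential image consists of the pairs $(b,F)$ such that $F$ inverts $W_b$. Passing to sections gives the claim.
\end{proof}

\end{document}
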